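\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\uH}{\underline{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\HS}{\mathrm{HS}}

\title{The optimal rate of uniform estimation for the Hurst function of a Linear Multifractional Stable Motion}
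\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear Multifractional Stable Motion (LMSM) is a heavy-tailed process whose Hurst parameter is a function $H(\cdot)$ of time. Ayache and Hamonier estimated this function, uniformly and almost surely, from $N$ equispaced observations, with a rate which is never better than $N^{-1/8}$. We find the optimal rate. For every stability index $\al\in(0,2)$ and every H\"older smoothness $\rho>\max(\sup H,1/\al)$, the minimax rate in the uniform norm is
\[
(\log N/N)^{\rho/(1+\al\rho)},
\]
and it is attained almost surely. It is polynomially faster than the Gaussian rate. When $\al$ is unknown, the minimax rate increases by exactly $1/(\sqrt N\log N)$, a term which is negligible under the assumptions of Ayache and Hamonier. The estimator reads $H(\cdot)-1/\al$ from the shape of the path just after its largest variations. It still converges at a polynomial rate when $\rho>\sup H-1/\al$, a range which includes Hurst functions too rough for the earlier methods.
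\end{abstract}

{\it Running head}: Optimal uniform estimation of the Hurst function

{\it AMS Subject Classification}: 60G22, 60G52, 62G05, 62C20.

\section{Introduction}

Multifractional processes extend Fractional Brownian Motion by letting the Hurst parameter depend on time, so that the roughness of a path may change from place to place \cite{PLV}. Their standard heavy-tailed representative is the Linear Multifractional Stable Motion (LMSM) of Stoev and Taqqu \cite{StT}. This article determines how accurately its Hurst function can be recovered, uniformly in time, from one path observed on a regular grid.

Let $\al\in(0,2)$, and let $Z$ be an independently scattered symmetric $\al$-stable random measure on $\R$ with Lebesgue control measure (see \cite[Chapter 3]{SamTaq}). For $f\in L^\al(\R)$, the variable $\int f\,dZ$ has characteristic function $u\mapsto\exp(-\|f\|_\al^\al|u|^\al)$. The number $\|f\|_\al$ is called its scale, and
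\begin{equation}\label{tail}
\PR\Big(\Big|\int f\,dZ\Big|>z\Big)\le C\|f\|_\al^\al\,z^{-\al},\qquad z>0.
\end{equation}
The jumps $(s,\zeta)$ of $Z$ form a Poisson process with intensity $c_\al|\zeta|^{-1-\al}ds\,d\zeta$.

\begin{Def}
The LMSM with Hurst function $H:[0,1]\to(0,1)$ is the process
\[
Y(t)=\int_\R\big\{(t-s)_+^{d(t)}-(-s)_+^{d(t)}\big\}\,Z(ds),\qquad d(t)=H(t)-1/\al,
\]
where $x_+^\de$ equals $x^\de$ for $x>0$ and $0$ otherwise. The observations are $Y(k/N)$, $0\le k\le N$.
\end{Def}

The closest earlier work is that of Ayache and Hamonier \cite{AH17}. They assume that $H$ is $\rho$-H\"older, with
\begin{equation}\label{AH}
1<\al<2,\qquad 1/\al<\inf H\le\sup H<\rho\le1 .
\end{equation}
From local averages of small powers of discrete variations, and without knowing $\al$, they build an estimator which converges uniformly, both almost surely and in $L^p(\Omega)$, $p\le4$. With the best tuning, their almost sure rate is $N^{-a}$, where $a$ is at most
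\begin{equation}\label{AHrate}
\min\Big\{\frac{\rho}{4(1+\rho)},\ \frac{\rho-\sup H}{4}\Big\}.
\end{equation}
Wavelet estimators are studied in \cite{AH15}. Dang \cite{Dang} treats all $\al\in(0,2]$, for the well-balanced kernel, and obtains pointwise rates in probability. As Mies and Sikkens \cite{MS} point out, these three articles need $\rho>\sup H$, and their exponents vanish with $\rho-\sup H$. We know of no earlier lower bound for $\al<2$. The Gaussian case is better understood \cite{BS,SH}: for smooth $H$, Shen and Hsing \cite{SH} found the minimax rate $(N\log^2N)^{-\rho/(1+2\rho)}$. Rough Hurst functions have been handled for a different, It\^o type, Gaussian model \cite{MW}.

We show that the optimal exponent for LMSM is $\rho/(1+\al\rho)$, and we identify the logarithmic factor. For instance, when $\al=3/2$, $\rho=1$ and $\sup H=0.9$, the exponent is $2/5$, whereas \eqref{AHrate} equals $1/40$ and the Gaussian exponent is $1/3$.

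Our method uses the large jumps of $Z$, which small powers of variations are designed to damp. Several of its ingredients come from earlier work. Linear time series with infinite variance are known to allow parametric rates close to $n^{-1/\al}$ \cite{MGKA,KT,ACD}. The profile left by a jump in high-frequency variations is central in \cite{BLP}, and maxima of wavelet coefficients are used in \cite{AH12} to estimate $\al$. The splitting of a variation into a recent part and a remote part is taken from \cite{AH17}. Our estimator of $\al$ uses empirical characteristic functions, as in \cite{MOP}, and martingale projections, as in \cite{Wu}.

\section{Statements of the main results and ideas of their proofs}

We fix $\rho>0$, $M\ge1$, $0<\uH<\oH<1$, and an interval $\Ac=[\underline\al,\overline\al]\subset(0,2)$ containing $\al$. The norm $\|f\|_{C^\rho}$ is the sum of the uniform norms of the derivatives of $f$ of order $0,\dots,\lceil\rho\rceil-1$ and of the H\"older seminorm of order $\rho-\lceil\rho\rceil+1$ of the last one. We set
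\[
\Hc=\big\{H:[0,1]\to[\uH,\oH]\ :\ \|H\|_{C^\rho}\le M\big\},\qquad r_N=\Big(\frac{\log N}{N}\Big)^{\rho/(1+\al\rho)},
\]
\[
\eta=\rho-\max(\sup H,1/\al),\qquad \eta_*=\rho-\max(\oH,1/\underline\al)\le\eta .
\]
Under \eqref{AH}, one has $\eta=\rho-\sup H>0$. The letters $c,C$ denote positive constants which do not depend on $N$, on $H\in\Hc$ or on $\al\in\Ac$. The integer $N$ is always taken large enough.

We first define an estimator of $d(\cdot)$ which does not involve $\al$. Fix an integer $L\ge2+3\rho$, and put
\[
a_l=(-1)^l\binom Ll,\qquad D_k=\sum_{l=0}^La_lY\big((k-l)/N\big),\qquad m=\lceil\log N\rceil.
\]

\begin{Def}\label{def:est}
Let $\ell$ be a positive integer. A \emph{block} is an interval $(b,b+\ell]\subset(0,N]$ with $b$ a multiple of $\ell$.
\begin{enumerate}
\item In each block, let $k^*$ maximize $|D_k|$ over the set $\mathcal K_b$ of the integers in $[b+\ell/2,b+3\ell/4]$. Let $\Pi$ be the polynomial of degree $<L$ which interpolates $Y$ at the points $k/N$, $k^*-2L\le k\le k^*-L-1$. Put $y_j=(Y-\Pi)\big((k^*+j)/N\big)$ for $j=1,2,3$.
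\item The \emph{misfit} of a polynomial $P$ in this block is
\[
e_b(P)=\min_{u\in\R,\ 0\le\theta\le L+1}\ \max_{j=1,2,3}\Big|\log|y_j|-u-P\Big(\frac{k^*+j}N\Big)\log\frac{\theta+j}N\Big|.
\]
\item Group the blocks into successive \emph{windows} of $m$ blocks. For each window, choose measurably a polynomial $\wh P$ of degree $<\rho$ which minimizes, up to $N^{-\rho}$, the $\lceil3m/4\rceil$-th smallest of the $m$ misfits. Set $\wh d_\ell(t)=\wh P(t)$ when $Nt$ lies in the window. The first window also serves $t=0$, and the points left over near $t=1$ are served by the window made of the last $m$ blocks.
\end{enumerate}
\end{Def}

The first main result concerns the case where $\al$ is known.

\begin{Theo}\label{th:known}
Let $\Ac=\{\al\}$, and let $\wh H_N$ be $\wh d_\ell+1/\al$ truncated to $[0,1]$.
\begin{enumerate}
\item[(i)] Assume $\eta_*>0$, and take $\ell=\lfloor(N/\log N)^{\al\rho/(1+\al\rho)}\rfloor$. Then, for every $H\in\Hc$ and $p>0$,
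\[
\limsup_{N\to\infty}\frac{\|\wh H_N-H\|_\infty}{r_N}\le C\ \text{ a.s.},\qquad \E\|\wh H_N-H\|_\infty^p\le C\,r_N^{\min(p,\al)}.
\]
\item[(ii)] Assume $\eta_*\le0$ and $\rho>\oH-1/\al$. Put $a=(1+\al\eta_*)/(1+\al\rho)>0$, and take $\ell=\lfloor N^{1-a}\rfloor$. Then, for every $H\in\Hc$, almost surely $\|\wh H_N-H\|_\infty=O\big(N^{-a\rho}(\log N)^{2+\rho}\big)$.
\end{enumerate}
\end{Theo}

The second main result removes the knowledge of $\al$. Its estimator is defined in Section~\ref{sec:upper}.

\begin{Theo}\label{th:unknown}
Assume $\eta_*>0$, and fix $\kappa\in(0,1)$. There is an estimator $\wh H_N$, built from $\rho$, $\kappa$ and the observations only, such that for all $(\al,H)\in\Ac\times\Hc$ and $1\le z\le\log N$,
\[
\PR\Big(\|\wh H_N-H\|_\infty>C\Big(r_N+\frac z{\sqrt N\log N}\Big)\Big)\le C\big(e^{-z^2}+N^{-2}+N^{-(1-\kappa)\al\eta}\big).
\]
Moreover, almost surely, $\limsup_N\|\wh H_N-H\|_\infty\big/\big(r_N+(N\log N)^{-1/2}\big)\le C$.
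\end{Theo}

The third main result shows that neither $r_N$ nor $1/(\sqrt N\log N)$ can be improved. It needs no assumption on $\eta_*$. The infima are over all estimators.

\begin{Theo}\label{th:lower}
(i) For each $\al\in(0,2)$, there is $c>0$ such that
\[
\liminf_{N\to\infty}\ \inf_{\wh H}\ \sup_{H\in\Hc}\ \PR\big(\|\wh H-H\|_\infty\ge c\,r_N\big)\ge1/6 .
\]
(ii) If $\underline\al<\overline\al$, there is $c>0$ such that
\[
\liminf_{N\to\infty}\ \inf_{\wh H}\ \sup_{(\al,H)\in\Ac\times\Hc}\ \PR\Big(\|\wh H-H\|_\infty\ge\frac c{\sqrt N\log N}\Big)\ge1/6 .
\]
\end{Theo}

Thus, when $\eta_*>0$, the minimax rate in probability is $r_N$ for known $\al$, and $r_N+1/(\sqrt N\log N)$ for unknown $\al$. The two agree exactly when $\rho(2-\al)\le1$. This is always the case in the setting of \cite{AH17}.

\begin{Cor}
Let $H\in\Hc$ satisfy \eqref{AH}, and let $\wh H_N$ be the estimator of Theorem~\ref{th:unknown}. Then, almost surely,
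\[
\|\wh H_N-H\|_\infty=O(r_N)\quad\text{and}\quad\sup_I\big|\inf_I\wh H_N-\min_IH\big|=O(r_N),
\]
where $I$ ranges over the compact subintervals of $[0,1]$. If $\check H_N\in\Hc$ minimizes $\|\check H_N-\wh H_N\|_\infty$ up to $1/N$, then almost surely $\|\check H_N-H\|_{C^b}=O(r_N^{1-b/\rho})$ for all $b\in(0,\rho)$.
\end{Cor}

\begin{proof}
Since $\rho/(1+\al\rho)<1/2$, the first bound follows from Theorem~\ref{th:unknown}, applied to a class containing $(\al,H)$ for which $\eta_*>0$. It implies the second one. It also gives $\|\check H_N-H\|_\infty=O(r_N)$, and one concludes with the inequality $\|f\|_{C^b}\le C\|f\|_\infty^{1-b/\rho}\|f\|_{C^\rho}^{b/\rho}$.
\end{proof}

In \cite{AH17}, the almost sure rate for $\min_IH$ is $\log\log N/\log N$, and convergence in $C^b$ is obtained for $b<\rho/(1+\rho)$, at a logarithmic rate.

\begin{Rem}
We do not know whether the rate in Theorem~\ref{th:known}(ii) is optimal, nor whether the condition $\rho>\oH-1/\al$ is necessary. The bound on the $L^p(\Omega)$ risk is shown to be optimal only for known $\al$ and $p\le\al$. The estimator of Theorem~\ref{th:unknown} uses the normalization of $Z$, whereas $\wh d_\ell$ is scale invariant.
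\end{Rem}

The proofs rest on four observations.
\begin{enumerate}
\item A block typically contains a jump whose effect is $\ell^{1/\al}$ times that of the surrounding noise. Just after it, $Y-\Pi$ is a power function of exponent $d$, up to a relative error $\ell^{-1/\al}$. Three values determine this exponent, although the size and the position of the jump are unknown.
\item Distinct blocks succeed independently. With $\log N$ blocks in each window, all the windows succeed together. The bias is $(\ell\log N/N)^\rho$, and balancing it with $\ell^{-1/\al}$ gives $r_N$.
\item Once $d$ is known, $\al$ can be read from the size of a typical variation. The roughness of $H$ shifts each variation by a small amount, whose effect is cancelled to a high order by a suitable test function.
\item Given a stable subordinator, the observations are Gaussian. Some windows then contain no unusually large jump, and a bump of $H$ of height $cr_N$ cannot be located among them.
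\end{enumerate}
Section~\ref{sec:key} makes the first observation precise. Section~\ref{sec:upper} deals with the next two, and Section~\ref{sec:lower} with the last one.

\section{The keystone}\label{sec:key}

In this section $\rho>0$ is arbitrary, and $N^{1/3}\le\ell\le N^{1-c_0}$ for some fixed $c_0>0$. We write $d_k=d(k/N)$ and $H_k=H(k/N)$. The measure $Z_N(I)=N^{1/\al}Z(I/N)$ has the same law as $Z$. Our goal is the following lemma.

\begin{Lem}\label{lem:key}
There is a random variable $A\ge0$, not depending on $N$ and $\ell$, with $\PR(A>z)\le Cz^{-\al}$, for which the following holds. Put $B=1+AN^{-\eta}\log^2N$, and fix $\ep>0$. Each block carries an event $E_b$, of probability at least $1-\ep$ and determined by the restriction of $Z_N$ to the block, such that on $E_b\cap\{B\le c\,\ell^{1/\al}\}$ there exist $w\neq0$ and $\theta\in[0,L+1]$ with
\[
y_j=w\Big(\frac{\theta+j}N\Big)^{d_{k^*+j}}\big(1+O(B\ell^{-1/\al})\big),\qquad j=1,2,3 .
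\]
The constants depend on $\ep$.
\end{Lem}

We need two preliminary results. Throughout, $x$ stands for $k-s$, and
\[
\varphi_k(s)=N^{d_k}\sum_{l=0}^La_l\Big(\frac{x-l}N\Big)_+^{d_{k-l}},\qquad
\Phi(x,\de)=\sum_{l=0}^La_l(x-l)_+^\de,\qquad
\omega(s)=(\lceil s\rceil-s)^{\uH/2-1/\al}.
\]
The weight $\omega\ge1$ is $1$-periodic, and $\omega^p$ is locally integrable for $p\le\al+c$. It absorbs the singularities of the kernels at the integers, including logarithmic factors. For $x>L$,
\begin{equation}\label{Phi}
\Phi(x,\de)=\de(\de-1)\cdots(\de-L+1)\int_{[0,1]^L}(x-u_1-\dots-u_L)^{\de-L}\,du .
\end{equation}
The definition of $Y$ gives
\begin{equation}\label{dec}
N^{H_k}D_k=\int_{-N}^k\varphi_k\,dZ_N+N^{H_k}\sum_{l=0}^La_lG\big((k-l)/N\big),
\end{equation}
where $G(t)=\int\{(t-s)^{d(t)}\mathbf 1_{s<-1}-(-s)_+^{d(t)}\}Z(ds)$.

Let $P_k$ be the Taylor polynomial of $d$ at $k/N$ of degree $\lceil\rho\rceil-1$. For $x\le4L$ we put $\phi_k(s)=\varphi_k(s)$. For $x>4L$ we define $\phi_k(s)$ like $\varphi_k(s)$, with $P_k((k-l)/N)$ in place of $d_{k-l}$.

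\begin{Lem}\label{lem:kernel}
For $4L<x\le2N$ and $i=0,1$,
\begin{gather}
|\phi_k^{(i)}(s)|\le Cx^{d_k-L-i},\qquad|(\varphi_k-\phi_k)^{(i)}(s)|\le Cx^{d_k-i}N^{-\rho}\log N,\label{k1}\\
|\phi_k(s)-\Phi(x,d_k)|\le Cx^{d_k-L+1}N^{-1}\log N.\label{k2}
\end{gather}
For $0<x\le2N$,
\begin{equation}\label{k3}
|\phi_k(s)|\le C\omega(s)(1+x)^{d_k-L},\qquad|\phi_k(s)-\Phi(x,d_k)|\le C\omega(s)N^{-\min(\rho,1)}\log N .
\end{equation}
\end{Lem}

\begin{proof}
For $x>4L$, one has $\phi_k(s)=\sum_la_lF(l)$, where
\[
F(u)=(x-u)^{d_k}\exp\Big\{\Big(P_k\Big(\frac{k-u}N\Big)-d_k\Big)\log\frac{x-u}N\Big\}.
\]
This function is holomorphic in the disc $|u|\le x/2$, where the expression in braces is $O(\min(1,xN^{-1}\log N))$. So, in this disc,
\[
|F|\le Cx^{d_k},\qquad|\partial_xF|\le Cx^{d_k-1},\qquad|F-(x-u)^{d_k}|\le Cx^{d_k+1}N^{-1}\log N .
\]
An $L$-th difference is bounded by the supremum of the $L$-th derivative on $[0,L]\subset[0,x/4]$. Cauchy's estimates therefore give \eqref{k2} and the first bound in \eqref{k1}.

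The second bound in \eqref{k1} follows from $|d_{k-l}-P_k((k-l)/N)|\le CN^{-\rho}$ and the mean value theorem in the exponent. The same theorem, with $|d_{k-l}-d_k|\le CN^{-\min(\rho,1)}$, gives \eqref{k3} for $x\le4L$. For $x>4L$, \eqref{k3} follows from \eqref{k1} and \eqref{k2}.
\end{proof}

We set $\varsigma=\rho/(L-1)$, so that $\varsigma<1/3$.

\begin{Lem}\label{lem:past}
There is a random variable $A$, not depending on $N$, with $\PR(A>z)\le Cz^{-\al}$, such that for all integers $k\le N$ and $0\le b\le k-N^\varsigma$, almost surely,
\[
\Big|N^{H_k}D_k-\int_b^k\phi_k\,dZ_N\Big|+\Big|N^{H_k}D_k-\int_b^k\varphi_k\,dZ_N\Big|\le AN^{-\eta}\log^2N .
\]
\end{Lem}

\begin{proof}
By L\'evy's inequality and \eqref{tail}, $A_1=\sup_{|t|\le1}|Z((-1,t])|$ satisfies $\PR(A_1>z)\le Cz^{-\al}$. For $b'\le N$ and $f$ of class $C^1$, integration by parts gives
\[
\Big|\int_{-N}^{b'}f\,dZ_N\Big|\le N^{1/\al}A_1\Big(|f(b')|+\int_{-N}^{b'}|f'|\Big).
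\]
We combine this with \eqref{k1}. The integral of $\phi_k$ over $(-N,b]$ is at most $CA_1N^{1/\al}(k-b)^{1-L}\le CA_1N^{1/\al-\rho}$. The integral of $\varphi_k-\phi_k$, over $(-N,b]$ or over $(-N,k-4L]$, is at most $CA_1N^{1/\al+\max(d_k,0)-\rho}\log^2N$. Both bounds are at most $CA_1N^{-\eta}\log^2N$.

It remains to treat the last term of \eqref{dec}. The kernel $(t,\de)\mapsto(t-s)^\de\mathbf 1_{s<-1}-(-s)_+^\de$ is holomorphic in a complex neighbourhood of $[0,1]\times[\uH-1/\al,\oH-1/\al]$. It is dominated there by a function of $s$ with bounded $L^\al$ norm. Cover this rectangle by finitely many polydiscs of radius $r$ whose doubles lie in the neighbourhood. In each of them, the $Z$-integral $\xi_{ij}$ of the Taylor coefficient of index $(i,j)$ has scale at most $C(2r)^{-i-j}$. Let $A_2$ be the supremum of the variables $(3r/2)^{i+j}|\xi_{ij}|$. By \eqref{tail} and a union bound, $\PR(A_2>z)\le Cz^{-\al}$.

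The integrated kernel thus has a version whose derivatives of order at most $L$ are bounded by $CA_2$. Hence $\|G\|_{C^\rho}\le CA_2$, and the last term of \eqref{dec} is at most $CA_2N^{H_k-\rho}$. We take $A=C(A_1+A_2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\lambda=\ell^{1/\al}$. A jump $(s,\zeta)$ of $Z_N$ in the block is called \emph{large} if $|\zeta|\omega(s)>\de\lambda$, where $\de$ is chosen below. Write
\[
\int_b^k\phi_k\,dZ_N=U_k+\sum_{\text{large}}\zeta\phi_k(s).
\]
The variables $U_k$ are symmetric and independent of the large jumps. By \eqref{k3},
\[
\E U_k^2\le C\int_b^k\phi_k^2\,(\de\lambda/\omega)^{2-\al}\le C(\de\lambda)^{2-\al}.
\]
By symmetry and \eqref{tail}, one also has $\PR(|U_k|>z)\le2\PR(|\int_b^k\phi_k\,dZ_N|>z)\le Cz^{-\al}$.

We define $E_b$ by four conditions, each of which fails with probability at most $\ep/4$.
\begin{enumerate}
\item[(a)] Some jump satisfies $\lceil s\rceil\in\mathcal K_b$, $\lceil s\rceil-s\ge1/2$ and $|\zeta|\ge2\de_1\lambda$. The mean number of such jumps is at least $c\de_1^{-\al}$, so it suffices to take $\de_1$ small.
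\item[(b)] $\max_{k\in\mathcal K_b}|U_k|\le\de_2\lambda$, where $\de_2=\de_1/(7(L+2))$. By Chebyshev's inequality, this fails with probability at most $C\de^{2-\al}\de_2^{-2}$, so it suffices to take $\de<\de_1$ small.
\item[(c)] There are at most $C_1$ large jumps. Each has $\omega(s)\le C_1$ and $|\zeta|\le C_1\lambda$, and they are at distance at least $\ell/C_1$ from one another and from the two ends of $\mathcal K_b$. It suffices to take $C_1$ large. Indeed, the number of large jumps is Poisson with mean at most $C\de^{-\al}$, their unit cells are uniformly distributed, and the law of $(\omega(s),|\zeta|/\lambda)$ does not depend on $\ell$.
\item[(d)] $|U_k|\le C_2$ for all $k$ in the block within distance $2L+4$ of a large jump. By independence and the tail bound on $U_k$, it suffices to take $C_2$ large.
\end{enumerate}
We now work on $E_b\cap\{B\le\de_2\lambda\}$.

\emph{The maximizer is close to a large jump.} By \eqref{k3} and (c), the large jumps at distance at least $\ell/(2C_1)$ from $k$ contribute $O(\lambda\ell^{d_k-L})=o(1)$ to $N^{H_k}D_k$. At most one large jump is closer. Throughout the block, $|d_k-d_b|=o(1/\log N)$. Hence $N^{H_k-H_b}=1+o(1)$, and, by \eqref{Phi} and \eqref{k3}, $\phi_k(s)=\Phi(k-s,d_b)+o(1)$ for each large jump. Lemma~\ref{lem:past} and (b) now give
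\[
\big|\lambda^{-1}N^{H_b}|D_k|-\mu_k\big|\le3\de_2\quad(k\in\mathcal K_b),\qquad\text{where }\ \mu_k=\lambda^{-1}\max_{\text{large}}|\zeta\Phi(k-s,d_b)|.
\]
By (a), $\mu=\max_{\mathcal K_b}\mu_k\ge\de_1$. Therefore
\begin{equation}\label{margin}
\mu_{k^*}\ge\mu-6\de_2>\frac{L+1}{L+2}\,\mu .
\end{equation}
Let $(s,\zeta)$ be the jump which realizes $\mu_{k^*}$, and let $\theta=k^*-s>0$. The decay of $\Phi$ shows that $\theta\le C$. By (c), all the integers between $s$ and $k^*$ then belong to $\mathcal K_b$.

Suppose that $\theta>L+1$, and choose $\theta'\in(L,L+1]$ with $\theta-\theta'$ an integer. Since $d_b-L\le-1$, formula \eqref{Phi} gives
\[
|\Phi(\theta,d_b)|\le\frac{\theta'}{\theta}|\Phi(\theta',d_b)|\le\frac{L+1}{L+2}|\Phi(\theta',d_b)| .
\]
This contradicts \eqref{margin}. Hence $\theta\le L+1$.

\emph{The profile.} For $k^*-L\le k\le k^*+3$ we have $k-s\le4L$, so that $\phi_k(s)=\varphi_k(s)$. By (c), (d) and Lemma~\ref{lem:past}, $N^{H_k}D_k=\zeta\varphi_k(s)+O(B)$. In other words, up to $O(BN^{-H_b})$, these $D_k$ are the $L$-th differences of the sequence
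\[
k\longmapsto w\Big(\frac{k-s}N\Big)_+^{d_k},\qquad w=\zeta N^{-1/\al}.
\]
This sequence vanishes at the $L$ interpolation nodes. So does $(Y-\Pi)(k/N)$, whose $L$-th differences are exactly the $D_k$. Summing $L$ times gives
\[
y_j=w\Big(\frac{\theta+j}N\Big)^{d_{k^*+j}}+O(BN^{-H_b}).
\]
Since $|\zeta|\ge\de\lambda/C_1$, the main term has modulus at least $c\lambda N^{-H_b}$. The lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{th:known} and~\ref{th:unknown}}\label{sec:upper}

Both theorems rely on the following proposition.

\begin{Prop}\label{prop:main}
For $N^{1/3}\le\ell\le N^{1-c_0}$, there is an event $\Omega_{N,\ell}$ of probability at least $1-N^{-3}$ on which
\[
\min\big(1,\|\wh d_\ell-d\|_\infty\big)\le C\Big\{\big(1+AN^{-\eta}\log^2N\big)\ell^{-1/\al}+\Big(\frac{\ell\log N}N\Big)^\rho\Big\}.
\]
\end{Prop}

\begin{proof}
Let $\Omega_{N,\ell}$ be the event that, in every window, $E_b$ holds for at least $3m/4$ blocks. The $E_b$ are independent, so the complement has probability at most $N2^m\ep^{m/4}$. This is at most $N^{-3}$ for a small numerical $\ep$. We work on $\Omega_{N,\ell}$, and we may assume $B\le c\,\ell^{1/\al}$ with $c$ small, the bound being trivial otherwise.

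Put $h=m\ell/N$ and $\mathcal E=B\ell^{-1/\al}+h^\rho$. Fix a window, and let $V\subset[0,1]$ be an interval of length at most $2h$ which contains the rescaled window and the points it serves. Let $P$ be the Taylor polynomial of $d$ at the left end of $V$, of degree $\lceil\rho\rceil-1$. On $V$, one has $|d-P|\le Ch^\rho$. Between neighbouring grid points, $d-P$ varies by at most $Ch^\rho(Nh)^{-\min(\rho,1)}\le Ch^\rho/\log N$. Hence Lemma~\ref{lem:key} gives $e_b(P)\le C\mathcal E$ whenever $E_b$ holds. By the definition of $\wh P$, there are then at least $m/2$ blocks in which both $e_b(P)$ and $e_b(\wh P)$ are at most $C\mathcal E$.

Consider such a block. Let $\theta$ and $\theta'$ realize these two misfits, and put $t=k^*/N$, $Q=\wh P-P$ and $\|Q\|=\sup_V|Q|$. On $V$, one has $|Q'|\le C\|Q\|/h$ and $|P'|\le C$. Subtracting the two fits, we find that
\[
Q(t)\log(\theta'+j)+P(t)\log\frac{\theta'+j}{\theta+j}
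\]
does not depend on $j\in\{1,2,3\}$, up to an error $O(\mathcal E')$, where $\mathcal E'=\mathcal E+\|Q\|/\ell+|\theta-\theta'|/N$. Let $f(\theta)=\int_1^2(\theta+u)^{-1}du$ and $v(\theta)=(f(\theta),f(\theta+1))$. Taking differences in $j$ gives
\begin{equation}\label{ident}
\big|Q(t)v(\theta')+P(t)\big(v(\theta')-v(\theta)\big)\big|\le C\mathcal E'.
\end{equation}
The Cauchy--Schwarz inequality yields $(\log f)''>0$. So $f(\theta+1)/f(\theta)$ has a positive derivative, and $|\det(v(\theta),v(\theta'))|\ge c|\theta-\theta'|$ for $\theta,\theta'\in[0,L+1]$. Taking the determinant with $v(\theta')$ in \eqref{ident}, and then returning to \eqref{ident}, we obtain
\[
|P(t)|\,|\theta-\theta'|+|Q(t)|\le C\mathcal E'.
\]
The last term of $\mathcal E'$ can be removed. If $\al\ge1$, then $1/N\le\mathcal E$. If $\al<1$, then $|P(t)|\ge(1-\oH)/2$, and the term is absorbed by the left-hand side.

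Thus $|Q|\le C(\mathcal E+\|Q\|/\ell)$ at $m/2$ points belonging to distinct blocks. One can select $\lceil\rho\rceil$ of them at mutual distances at least $ch$. Lagrange interpolation gives $\|Q\|\le C(\mathcal E+\|Q\|/\ell)$, hence $\|Q\|\le C\mathcal E$, and finally $\sup_V|\wh P-d|\le C\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:known}]
In both cases, $\ell$ is in the range of Proposition~\ref{prop:main}: in (i) because $\al\rho>1$, and in (ii) because $0<a\le1/2$.

In case (i), on $\Omega_{N,\ell}$, the error is at most $Cr_N+\min(1,\de_NA)$, with $\de_N=Cr_NN^{-\eta}\log^2N$. The Borel--Cantelli lemma gives the almost sure bound. The tail of $A$ gives
\[
\E\min(1,\de_NA)^\al\le C\de_N^\al\log(1/\de_N)\le Cr_N^\al .
\]
As $N^{-3}\le r_N^\al$, this settles the case $p=\al$. The other values of $p$ follow from Jensen's inequality and from $\|\wh H_N-H\|_\infty\le1$.

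In case (ii), both $N^{-\eta_*}\ell^{-1/\al}$ and $(\ell/N)^\rho$ are of order $N^{-a\rho}$, and we use the Borel--Cantelli lemma again.
\end{proof}

We turn to Theorem~\ref{th:unknown}, and assume $\eta_*>0$. In particular, $\al\rho\ge\underline\al\rho>1$ and $\rho>1/2$. We take $L$ so large that, in addition, $\varsigma<\rho-1/2$. The symbol $\av$ denotes the average over $N/2\le k\le N$.

For $\be\in[1/\rho,2]$ and a function $g$ on $[0,1]$, put
\[
\sigma_k(\be,g)=N^{-1/\be}\|\Psi_k^g\|_{L^\be(0,\infty)}\in(0,+\infty],\qquad
\Psi_k^g(x)=\sum_{l=0}^La_l\Big(\frac{x-l}N\Big)_+^{g_{k,l}(x)},
\]
where $g_{k,l}(x)=g((k-l)/N)$ for $x\le4L$, and $g_{k,l}(x)=g(k/N)$ for $x>4L$. Fix a smooth probability density $\chi$ supported in $[1,2]$. For each integer $q\ge1$, put
\[
f_{q,\be}(x)=\int\chi(u)\sum_{j=-q}^q(-1)^j\binom{2q}{q+j}e^{|ju|^\be}\cos(jux)\,du .
\]
This is a constant plus a Schwartz function, and it depends smoothly on $\be$. Finally, let $\mu(\be)=(4\pi)^{-1/2}\int e^{-u^2/4-|u|^\be}du\in(0,1)$. It is the mean of $e^{-\xi^2}$ when $\xi$ is symmetric $\be$-stable with scale $1$.

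\begin{Def}
The estimator of Theorem~\ref{th:unknown} is built in three steps.
\begin{enumerate}
\item Let $\wt d=\wh d_{\lfloor\sqrt N\rfloor}$. Let $\mathcal C$ be the set of the multiples $\be$ of $1/N$ in $[1/\rho,2]$ such that
\[
\big|\av\exp\big(-D_k^2/\sigma_k(\be,\wt d)^2\big)-\mu(\be)\big|\le1/\log N,
\]
and let $\wt\al=\min\mathcal C$.
\item Let $\wh d=\wh d_\ell$, with $\ell=\lfloor(N/\log N)^{\wt\al\rho/(1+\wt\al\rho)}\rfloor$. Let $\wt\eta=\rho-1/\wt\al-\max(\sup\wt d,0)$ and $q=\lceil1/(\kappa\wt\eta)\rceil$.
\item Let $\wh\al$ minimize over $\mathcal C$ the modulus of $\Lambda(\be)=\av f_{q,\be}\big(D_k/\sigma_k(\be,\wh d)\big)$. Then $\wh H_N$ is $\wh d+1/\wh\al$ truncated to $[0,1]$.
\end{enumerate}
If one of these steps does not make sense, we set $\wh H_N=1/2$.
\end{Def}

Put $\tau(\be)=(1/\be-1/\al)\log N$ and $n=\lceil N^\varsigma\rceil$. Let $\F_i$ be the $\sigma$-field generated by $Z_N$ on $(-\infty,i]$. We decompose
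\[
X_k=\frac{D_k}{\sigma_k(\al,d)}=\xi_k+R_k,\qquad \xi_k=\frac1{N^{H_k}\sigma_k(\al,d)}\int_{k-n}^k\varphi_k\,dZ_N .
\]
The variable $R_k$ is $\F_{k-n}$-measurable, and $\xi_k$ is independent of $\F_{k-n}$.

\begin{Lem}\label{lem:scale}
One has $\sigma_k(\al,d)\asymp N^{-H_k}$, and the scale of $\xi_k$ is $1+O(N^{-1/2})$. Moreover, let $\|g-d\|_\infty\le1/\log N$ and $T_k=\log\big(\sigma_k(\al,d)/\sigma_k(\be,g)\big)$. Then $T_k\ge\tau(\be)-C$ for $\be\le\al$, and $T_k\le\tau(\be)+C$ for $\be\ge\al$. For $|\be-\al|\le c$,
\begin{equation}\label{Tk}
T_k=\tau(\be)+O\big(|\be-\al|+(\|g-d\|_\infty\log N)^{\min(\al,1)}\big).
\end{equation}
\end{Lem}

\begin{proof}
The function $\psi^g=N^{d_k}\Psi_k^g$ is bounded below on $(1/2,1)$. By \eqref{Phi} and the mean value theorem,
\[
|\psi^g(x)|\le C\omega(-x)(1+x)^{1-L},\qquad|\psi^g-\psi^d|(x)\le C\omega(-x)(1+x)^{1-L}\|g-d\|_\infty\log N .
\]
Recall that $\be(L-1)>3$. So $\|\psi^g\|_\be\ge c$ for all $\be$, and $\|\psi^g\|_\be\le C$ for $\be\le\al+c$. Also, $\partial_\be\log\|\psi^g\|_\be$ is bounded near $\al$. Together with the triangle inequality in $L^\al$ (for $\al$-th powers if $\al<1$), this proves all the claims except the one on $\xi_k$.

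For that claim, note that $\psi^d(x)$ equals $\varphi_k(k-x)$ for $x\le4L$, and $\Phi(x,d_k)$ for $x>4L$. The range $x>n$ contributes at most $Cn^{-\al(L-1)}\le C/N$ to $\|\psi^d\|_\al^\al$. On $(4L,n]$, by \eqref{k1}, the $L^\al$ norm of $\varphi_k-\phi_k$ is at most $CnN^{-\rho}\log N$. This is $O(N^{-1/2})$, and so is its $\al$-th power when $\al<1$.

It remains to compare $\phi_k$ with $\Phi$ on $(4L,n]$. If $\al\ge1$, then \eqref{k2} bounds the $L^\al$ norm of their difference by $CN^{-1}\log N$. If $\al<1$, then $|d_k|\ge1-\oH$, so that \eqref{Phi} and \eqref{k2} give $\phi_k=\Phi\cdot(1+O(nN^{-1}\log N))$. Both errors are $O(N^{-1/2})$.
\end{proof}

In what follows, $\xi$ is symmetric $\al$-stable with scale $1$, and $\overline R_k=R_k\mathbf 1\{|R_k|\le N^{-\kappa\eta/2}\}$.

\begin{Lem}\label{lem:conc}
Let $f$, $f'$ and $xf'(x)$ be bounded, and let $F(r)=\E f(\xi+r)$. For $1\le z\le\log N$, with probability at least $1-2e^{-z^2}$,
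\[
\big|\av\big(f(\xi_k+\overline R_k)-F(\overline R_k)\big)\big|\le CzN^{-1/2}.
\]
\end{Lem}

\begin{proof}
Let $g_k=f(\xi_k+\overline R_k)$. Lemma~\ref{lem:scale} gives $\E(g_k|\F_{k-n})=F(\overline R_k)+O(N^{-1/2})$. Next, $\sum_k(g_k-\E(g_k|\F_{k-n}))$ is the sum of the martingale differences
\[
M_i=\sum_{k:\ 0\le k-i<n}\big(\E(g_k|\F_i)-\E(g_k|\F_{i-1})\big),\qquad|M_i|\le Cn .
\]
Let $s_{k,i}$ be the scale of the contribution of $(i-1,i]$ to $\xi_k$. Replacing this contribution by an independent copy shows that the $k$-th term of $M_i$ has, given $\F_{i-1}$, a second moment at most $C\E\min(1,s_{k,i}^2\xi^2)\le Cs_{k,i}^\al$.

Put $j=k-i+1$. Since $\al(L-d_k)>4$, $\al d_k<1$ and $\al\rho>1$, Lemma~\ref{lem:kernel} gives $s_{k,i}^\al\le C(j^{-4}+jN^{-1}\log^2N)$. By Minkowski's inequality,
\[
\E(M_i^2|\F_{i-1})^{1/2}\le C\big(1+n^{3/2}N^{-1/2}\log N\big)\le C .
\]
Freedman's inequality \cite{Fr} states that a sum of martingale differences bounded by $K$, whose conditional variances add up to at most $V$, exceeds $y$ in modulus with probability at most $2\exp(-y^2/(2V+2Ky))$. We apply it with $K=Cn$, $V=CN$ and $y$ a large multiple of $z\sqrt N$.
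\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unknown}]
We first study the test functions. The identity $\sum_j(-1)^j\binom{2q}{q+j}\cos(jy)=(2\sin(y/2))^{2q}$ gives
\begin{equation}\label{flat}
\E f_{q,\al}(\xi+r)=\int\chi(u)\big(2\sin(ur/2)\big)^{2q}du\in\big[0,(2r)^{2q}\big].
\end{equation}
Differentiating $\E f_{q,\al}(e^\tau\xi)$ at $\tau=0$, and writing $|j|^\al=c'_\al\int_0^\infty(1-\cos jy)y^{-1-\al}dy$, we get
\begin{equation}\label{slope}
\E\,\xi f_{q,\al}'(\xi)=\al c'_\al\int\chi(u)u^\al du\int_0^\infty\big(2\sin(y/2)\big)^{2q}y^{-1-\al}dy>0 .
\end{equation}

Let $q_*=\lceil2/(\kappa\eta_*)\rceil$. A small constant $\tau_0$, depending on $q_*$, and then a large constant $\tau_1$ will be fixed below. We work on the event where:
\begin{itemize}
\item $A\le N^{(1-\kappa)\eta}$;
\item $\Omega_{N,\ell}$ holds for every $\ell$ in the range of Proposition~\ref{prop:main}, with $c_0=1/(2+2\rho)$;
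\item the conclusion of Lemma~\ref{lem:conc} holds for $f_{q,\al}(x)$ and $xf'_{q,\al}(x)$, $1\le q\le q_*$, and for $\exp(-e^ux^2)$, $u\in\{0,\pm\tau_0,\pm\tau_1\}$.
\end{itemize}
Its complement has the probability required by the theorem. On this event, $B\le2$, and $\overline R_k=R_k$ by Lemma~\ref{lem:past}. So each listed function satisfies $\av f(X_k)=\E f(\xi)+O(N^{-c})$.

\emph{Step 1.} Proposition~\ref{prop:main} gives $\|\wt d-d\|_\infty\le N^{-c}$. By \eqref{Tk}, the multiple $\be_0$ of $1/N$ nearest to $\al$ belongs to $\mathcal C$. We claim that $|\tau(\be)|\le\tau_0$ for all $\be\in\mathcal C$.

If $\tau(\be)>\tau_1$, with $\tau_1$ large, then $2T_k\ge\tau_1$. The average in the definition of $\mathcal C$ is then at most $\E\exp(-e^{\tau_1}\xi^2)+o(1)<\frac12\min\mu$. If $\tau_0<\tau(\be)\le\tau_1$, then $2T_k\ge\tau_0$ by \eqref{Tk}. The average is then at most $\E\exp(-e^{\tau_0}\xi^2)+o(1)\le\mu(\al)-c$, whereas $\mu(\be)=\mu(\al)+o(1)$. In both cases $\be\notin\mathcal C$. Negative values of $\tau(\be)$ are excluded in the same way, with the inequalities reversed and $\max\mu<1$ in place of $\min\mu>0$.

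\emph{Step 2.} Since $\wt\al-\al=O(1/\log N)$, the block length is within a constant factor of the one in Theorem~\ref{th:known}(i). Hence $\|\wh d-d\|_\infty\le Cr_N$. Also $\wt\eta=\eta+o(1)$, so that $q\le q_*$ and $\kappa\eta q\ge1/2$. Put $f=f_{q,\al}$. By \eqref{flat}, \eqref{slope} and Lemma~\ref{lem:conc},
\[
\av f(X_k)=O(zN^{-1/2}),\qquad c\le\av X_kf'(X_k)\le C .
\]

\emph{Step 3.} The map $u\mapsto f(e^ux)$ has bounded first and second derivatives, uniformly in $x$. So, for $\be\in\mathcal C$ and $\tau=\tau(\be)$, formula \eqref{Tk} gives
\[
\Lambda(\be)=\av f(X_k)+\tau\av X_kf'(X_k)+O\Big(\tau^2+\frac{|\tau|}{\log N}+(r_N\log N)^{\min(\al,1)}\Big).
\]
When $\al<1$, one has $(r_N\log N)^\al\le N^{-1/2}$, because $\al\rho\ge\underline\al\rho>1$. Put $\de_N=r_N\log N+zN^{-1/2}$. For $\tau_0$ small enough, we obtain
\[
c|\tau|-C\de_N\le|\Lambda(\be)|\le C(|\tau|+\de_N).
\]
Since $|\Lambda(\wh\al)|\le|\Lambda(\be_0)|\le C\de_N$, it follows that $|1/\wh\al-1/\al|\le C\de_N/\log N$. This proves the bound in probability.

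For the almost sure bound, take $z=\sqrt{2\log N}$. The condition on $A$ holds for all large $N$, and the Borel--Cantelli lemma applies to the other two conditions.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

Fix $\al$, and choose $H_0\in(\uH,\oH)$ such that $H_0-1/\al\notin\{0,-1/2\}$. From now on, $d$ denotes the number $H_0-1/\al$.

Let $S=\sum_iv_i\de_{s_i}$, where the atoms $(s_i,v_i)$ form a Poisson process with intensity $c''_\al v^{-1-\al/2}ds\,dv$, normalized so that $\E\exp(-\frac12\int f^2dS)=\exp(-\|f\|_\al^\al)$. We may assume that, given $S$, the integrals $\int f\,dZ_N$ are jointly Gaussian and centered, with covariances $\int f_1f_2\,dS$. We allow the estimators to depend on $S$, which can only lower the minimax risk. The Laplace transform gives
\begin{equation}\label{Stail}
\PR\Big(\int f^2dS>z^2\Big)\le C\|f\|_\al^\al\,z^{-\al}.
\end{equation}
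We also use the following consequence of $x-\log(1+x)\le x^2$ for $|x|\le1/2$. If $\Xi=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-\mathrm{Id}$ has operator norm at most $1/2$, then the Kullback--Leibler divergence satisfies
\begin{equation}\label{KL}
\mathrm{KL}\big(\mathcal N(0,\Sigma')\,\|\,\mathcal N(0,\Sigma)\big)\le\tfrac12\|\Xi\|_\HS^2 ,
\end{equation}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

Put $\gamma=1$ if $d>0$, $\gamma=1/2$ if $-1/2<d<0$, and $\gamma=0$ if $d<-1/2$. Since $d<1/2$, we can fix $\varrho\in(0,1/2)$ such that $d'=\gamma-1/2-\varrho>d$. Let $\nabla^\gamma$ be the convolution with the coefficients of $(1-z)^\gamma$. Vectors of $\R^N$ are extended by $0$ to the indices $k\le0$. Recall that $(1-z)^{1/2}=\sum_{j\ge1}\pi_j(1-z^j)$, with $0<\pi_j\le Cj^{-3/2}$.

If $e_k=0$ for $k<0$, and if $|e_k|\le(1+k)^{d'}$ and $|e_k-e_{k-1}|\le(1+k)^{d'-1}$ for $k\ge0$, then
\begin{equation}\label{frac}
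|\nabla^\gamma e_k|\le C(1+k)^{-1/2-\varrho}.
\end{equation}
This is immediate for $\gamma\in\{0,1\}$. For $\gamma=1/2$, split $\sum_j\pi_j(e_k-e_{k-j})$ at $j=k/2$, and use $d'>-1$.

An atom is called \emph{small} if $0<s_i<N$ and $v_i\omega(s_i)^2\le1$. Let $S^\circ$ be the part of $S$ carried by the small atoms, and let
\[
K(s)=\big((k-s)_+^d-(-s)_+^d\big)_{1\le k\le N},\qquad\Sigma^\circ=\int KK^{\top}dS^\circ .
\]
The next lemma replaces the inverse of this random matrix by a diagonal form.

\begin{Lem}\label{lem:diag}
Almost surely $\Sigma^\circ$ is invertible, and for all $e\in\R^N$,
\[
|e|_*^2:=e^\top(\Sigma^\circ)^{-1}e\le\sum_{k=1}^NW_k(\nabla^\gamma e_k)^2,\qquad W_k=C\sum_{j=k}^Nh_{j-k}w_j .
\]
Here $h$ is a fixed nonnegative summable sequence. The $w_j$ are positive functions of $S^\circ$; they are independent, with a common law which does not depend on $N$ and has moments of all orders.
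\end{Lem}

\begin{proof}
Let $u(z)=\sum_{k\ge0}(k+1)^dz^k$. We first show that $\mathbf c(z)=1/((1-z)^\gamma u(z))$ has summable coefficients. Kaluza's theorem \cite{Ka} states that the reciprocal of a power series with positive log-convex coefficients and constant term $1$ has the form $1-\sum_{k\ge1}p_kz^k$, with $p_k\ge0$. If the series converges on $(0,1)$, the reciprocal is positive there, so that $\sum p_k\le1$. This settles the case $\gamma=0$. It also settles the case $\gamma=1$, because the coefficients $d\int_0^1(k+x)^{d-1}dx$ of $(1-z)u(z)$ are log-convex.

For $\gamma=1/2$, we apply the theorem to $u$. As $u(1-)=\infty$, we have $1/u(z)=(1-z)\overline p(z)$, where $\overline p_k=\sum_{j>k}p_j$ is nonincreasing. The identity $\sum_{j\le k}\overline p_j(k-j+1)^d=1$ gives $\overline p_k\le(k+1)^{-1-d}$. Since $\mathbf c=\sum_j\pi_j(1-z^j)\overline p$, we get
\[
\|\mathbf c\|_1\le2\sum_j\pi_j\sum_{k<j}\overline p_k\le C\sum_jj^{-3/2-d}<\infty .
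\]

Now let $I_j=(j-1,j-1+\de)$, with $\de\le1/2$ fixed below, and let $w_j=1/S^\circ(I_j)$. The Laplace transform of $S^\circ(I_j)$ at $y\ge1$ is at most $\exp(-cy^{\al/2})$, so $w_j$ has moments of all orders. Consider the lower triangular matrix $T$ whose $j$-th column is $w_j\int_{I_j}K\,dS^\circ$, and let $T_0$ be the convolution with $u$.

Up to a shift, each column of $T-T_0$ is an average over $\theta\in(0,\de)$ of the sequences $((k+1-\theta)^d-(k+1)^d)_{k\ge0}$. If $d<0$, these are $O(\de(k+1)^{d-1})$. If $d>0$, their first differences are $O(\de(k+1)^{d-2})$. In all cases, their images under $\nabla^\gamma$ are dominated by $\de$ times a fixed summable sequence. As $T_0^{-1}=\mathbf c*\nabla^\gamma$, for $\de$ small the matrix $T_0^{-1}(T-T_0)$ is dominated entrywise by the convolution with a fixed sequence of sum at most $1/2$. The Neumann series shows that $T$ is invertible, and that $x=T^{-1}e$ satisfies $|x|\le h*|\nabla^\gamma e|$ coordinatewise, for a fixed summable $h$.

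The function $f=\sum_jx_jw_j\mathbf 1_{I_j}$ satisfies $\int Kf\,dS^\circ=e$. So $\Sigma^\circ$ is invertible, and $|e|_*^2\le\int f^2dS^\circ=\sum_jw_jx_j^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(i)]
\emph{Step 1: the hypotheses.} Two small constants, first $\nu$ and then $\ep_0$, will be fixed below. Put
\[
\ell=\big\lfloor(N/\log N)^{\al\rho/(1+\al\rho)}\big\rfloor,\quad m=\lfloor\nu\log N\rfloor,\quad n=m\ell,\quad J=4^m\le N^{2\nu},\quad\ep=\ep_0\ell^{-1/\al}\ge\ep_0r_N .
\]
For $\nu$ small, $Jn\le N$. Each window $V_j=(jn,(j+1)n]$, $0\le j<J$, consists of $m$ blocks of length $\ell$. Let $\psi$ be smooth and supported in $[1/4,3/4]$, with $0\le\psi\le1=\psi(1/2)$. For $\vartheta\in\{0,1\}^J$, put
\[
g_j(s)=\ep\psi(s/n-j),\qquad H_\vartheta(t)=H_0+\sum_j\vartheta_jg_j(Nt).
\]
Then $\|H_\vartheta-H_0\|_{C^\rho}\le C\ep(N/n)^\rho\le C\ep_0\nu^{-\rho}$, so $H_\vartheta\in\Hc$ when $\ep_0$ is small.

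Under $H_\vartheta$, the vector $(N^{H_0}Y(k/N))_{1\le k\le N}$ equals $\int K_\vartheta\,dZ_N$, where $K_\vartheta=K+\sum_j\vartheta_j\Delta_j$ and
\[
\Delta_j(k,s)=N^{-g_j(k)}\big\{(k-s)_+^{d+g_j(k)}-(-s)_+^{d+g_j(k)}\big\}-K(k,s).
\]
Given $S$, it is Gaussian with covariance $\Sigma_\vartheta=\int K_\vartheta K_\vartheta^\top dS$.

By Lemma~\ref{lem:diag}, $\max_kW_k\le N^\nu$ with probability tending to $1$. Moreover, the sum of the $W_k$ over a block has mean and variance at most $C\ell$. So, with probability tending to $1$, this sum is at most $C\ell$ for each of the $Jm$ blocks. We work on these two events, which depend only on $S^\circ$.

We call a variable \emph{negligible} if it is at most $N^{-c+C\nu}$ outside an event of probability $N^{-c+C\nu}$, with $c$ and $C$ not depending on $\nu$ and $j$. We fix $\nu$ so small that, for each of the finitely many families of negligible variables met below, the sum over $j$ of their square roots tends to $0$ in probability.

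\emph{Step 2: the atoms outside $V_j$.} For $s>(j+1)n$, one has $\Delta_j(\cdot,s)=0$. For $s\le jn$, write $k=ny$ and $s=nu$. Then
\[
\Delta_j(k,s)=n^d\int_0^{g_j(k)}\partial_v\Big[(n/N)^v\big\{(y-u)^{d+v}-(-u)_+^{d+v}\big\}\Big]dv,
\]
and $y-u\ge1/4$ on the support of $g_j$. Hence $|\Delta_j|+n|\partial_k\Delta_j|\le C\ep n^d(\log N)\,\Gamma(s/n)$, where
\[
\Gamma(u)=J\,\mathbf 1_{|u|\le2J}+|u|^{\uH-1/\al}\mathbf 1_{|u|\le1}+J|u|^{\oH-1/\al-1}\mathbf 1_{u<-2J},\qquad\|\Gamma\|_\al\le CJ^{1+1/\al}.
\]
The vector $\Delta_j(\cdot,s)$ has at most $n$ nonzero coordinates. By Parseval's identity and H\"older's inequality, $\|\nabla^\gamma e\|_2\le\|e\|_2^{1-\gamma}\|\nabla e\|_2^\gamma$. Therefore
\[
|\Delta_j(\cdot,s)|_*\le CN^{\nu/2}\ep\,n^{-\varrho}(\log N)\,\Gamma(s/n).
\]
Since $\ep n^{1/\al}\le m^{1/\al}$, inequality \eqref{Stail} shows that
\begin{equation}\label{out}
\int_{\R\setminus V_j}|\Delta_j(\cdot,s)|_*^2\,S(ds)\quad\text{is negligible.}
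\end{equation}

\emph{Step 3: the atoms in $V_j$.} For $s\in V_j$, write $\Delta_j=\lambda_j(s)K+E_j$, where $\lambda_j(s)=N^{-g_j(s)}-1$, so that $|\lambda_j|\le\ep\log N$. For $x=k-s>0$,
\[
E_j(k,s)=x^d\big((x/N)^{g_j(k)}-N^{-g_j(s)}\big).
\]
We have $|g_j(k)-g_j(s)|\log N\le C\ep\min(1,x/n)\log N\le C\ep\log(2+x)$. Also, $g_j'(k)\ne0$ implies $x\le n$. Consequently $|E_j|\le C\ep\omega(s)(1+x)^{d'}$, and $|\partial_kE_j|\le C\ep x^{d'-1}$ for $x\ge1$. By \eqref{frac},
\begin{equation}\label{loc}
|\nabla^\gamma K(k,s)|+\ep^{-1}|\nabla^\gamma E_j(k,s)|\le C\omega(s)(1+x)^{-1/2-\varrho}\,\mathbf 1_{x>0}.
\end{equation}
In particular, $|K(s)|_*+\ep^{-1}|E_j(\cdot,s)|_*\le CN^{\nu/2}\omega(s)$. Put
\[
\Theta_j=\ep^2N^\nu(\log N)^2\sum_{s_i\in V_j}\min\big(1,v_i\omega(s_i)^2\big).
\]
The sum has mean at most $Cn$, and $\ep^2n\le m\ell^{1-2/\al}$. Since $\al<2$, the variable $\Theta_j$ is negligible. We draw two consequences, which hold with probability tending to $1$, simultaneously for all $j$ and $\vartheta$.

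First, $\int_{V_j}|\Delta_j|_*^2\,dS^\circ\le C\Theta_j$. With \eqref{out}, this gives $\sum_j(\int|\Delta_j|_*^2\,dS^\circ)^{1/2}\le1/2$. The triangle inequality in $L^2(S^\circ)$ then yields $\Sigma_\vartheta\ge\Sigma^\circ/4$. Thus
\[
|e|_\vartheta:=(e^\top\Sigma_\vartheta^{-1}e)^{1/2}\le2|e|_* .
\]

Second, let $\vartheta_j=0$ and $s_i\in V_j$. The definition of $\Sigma_\vartheta$ implies $v_i|K_\vartheta(s_i)|_\vartheta^2\le1$. The difference $K_\vartheta(s_i)-K(s_i)$ involves only the $\Delta_{j'}$ with $j'\ne j$, so \eqref{out} gives $v_i|K(s_i)|_\vartheta^2\le3$. The same quantity is at most $CN^\nu v_i\omega(s_i)^2$. Hence
\[
\int_{V_j}|\lambda_jK|_\vartheta^2\,dS\le C\Theta_j .
\]

\emph{Step 4: quiet windows.} It remains to control $E_j$ on the atoms of $V_j$ which are not small. By Lemma~\ref{lem:diag}, it suffices to bound the operator from $L^2(S)$ to $\R^N$ with kernel $W_k^{1/2}\nabla^\gamma E_j(k,s)$, restricted to these atoms. We split it into $T'_j+T''_j$, where $T'_j$ retains the pairs $(k,s)$ lying in the same block.

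Let $r(s)$ be the distance from $s$ to the right end of its block. By \eqref{loc},
\[
\|T_j''\|_\HS^2\le CN^\nu\int_{V_j}\big(\ep\,\omega\,(1+r)^{-\varrho}\big)^2dS,\qquad\text{and}\qquad\int_{V_j}\big(\ep\,\omega\,(1+r)^{-\varrho}\big)^\al ds\le Cm\ell^{-\al\varrho}.
\]
So $\|T_j''\|_\HS^2$ is negligible, by \eqref{Stail}.

The operator $T'_j$ is block diagonal. The squared Hilbert--Schmidt norm of its component on a block $I$ is at most
\[
C\ep^2\sum_{\substack{s_i\in I\\ \text{not small}}}v_i\,\omega(s_i)^2\,\overline W(s_i),\qquad\overline W(s)=\sum_{k\in I,\ k>s}W_k(1+k-\lceil s\rceil)^{-1-2\varrho}.
\]
The function $\overline W$ is constant on unit cells, and $\int_I\overline W\le C\ell$. Hence $\int_I\omega^\al\overline W^{\al/2}\le C\ell$. The atoms which are not small are independent of $S^\circ$. So, by \eqref{Stail}, given $S^\circ$ the above bound is at most $C_1\ep_0^2$ with probability at least $1/2$, independently over the blocks. The constant $C_1$ does not depend on $\ep_0$.

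Call a window \emph{quiet} if this happens in each of its $m$ blocks. Given $S^\circ$, the $4^m$ windows are quiet independently, each with probability at least $2^{-m}$. So, with probability tending to $1$, at least $J'=2^{m-1}$ windows are quiet.

Let $V_j$ be quiet and $\vartheta_j=0$. Consider the operator $F:f\mapsto\Sigma_\vartheta^{-1/2}\int\Delta_jf\,dS$. Steps 2 to 4 give, uniformly in $j$ and $\vartheta$,
\[
\|F\|_{\mathrm{op}}\le C\ep_0+o(1),\qquad\|F\|_\HS^2\le C\ep_0^2m+o(1).
\]
The operator $U:f\mapsto\Sigma_\vartheta^{-1/2}\int K_\vartheta f\,dS$ satisfies $UU^*=\mathrm{Id}$. When $\vartheta_j$ is changed from $0$ to $1$, the matrix $\Xi$ in \eqref{KL} is $UF^*+FU^*+FF^*$. Thus, for $\ep_0$ small, the divergence of the new conditional law from the old one is at most $C\ep_0^2m$.

\emph{Step 5: conclusion.} Draw the $\vartheta_j$ independently of one another and of $S$, with $\PR(\vartheta_j=1)=1/J'$. Let $\mathcal G$ be the set of the first $J'$ quiet windows. With probability at least $1/e-o(1)$, all the preceding estimates hold and exactly one $j\in\mathcal G$ has $\vartheta_j=1$. Condition on this event, on $S$, and on $(\vartheta_j)_{j\notin\mathcal G}$. The position of the bump is then uniform on $\mathcal G$, and the $J'$ possible Hurst functions are at mutual uniform distance $\ep$.

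Fano's inequality (see \cite[Chapter 2]{Ts}) states that if $J'$ laws have divergence at most $k_0$ from a common law, then every test between them has average error at least $1-(k_0+\log2)/\log J'$. Here $k_0=C\ep_0^2m$, so the average error is at least $1/2$ when $\ep_0$ is small. Therefore every estimator has an error at least $\ep/2\ge\ep_0r_N/2$ with probability at least $1/(2e)-o(1)$, and $1/(2e)>1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(ii)]
Take $\al$ in the interior of $\Ac$, and let $\de=\ep_0/(\sqrt N\log N)$. We compare $(\al,H_0)$ with $(\al',H_0+\de)$, where $1/\al'=1/\al+\de$. The exponent $d$ is the same for both.

The atoms for $\al'$ can be obtained from those for $\al$ by the map $v\mapsto c(\de)v^{1+\al\de}$, where $c(\de)=1+O(\de)$. Given $S$, the vector $(N^{H_0}Y(k/N))_k$ then has the respective covariances
\[
\Sigma=\sum_iv_iK(s_i)K(s_i)^\top,\qquad\Sigma'=\sum_iv_i'K(s_i)K(s_i)^\top,\qquad v_i'=c(\de)N^{-2\de}v_i^{1+\al\de}.
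\]
Let $T$ be a large constant. For $N^{-T}\le v_i\le N^T$, one has $|v_i'/v_i-1|\le CT\ep_0N^{-1/2}$. These atoms contribute to $\Xi$ a matrix with operator norm at most $CT\ep_0N^{-1/2}$, hence with Hilbert--Schmidt norm at most $CT\ep_0$.

The other atoms contribute at most $\sum(v_i+v_i')|K(s_i)|_*^2$ in Hilbert--Schmidt norm. By Lemma~\ref{lem:diag}, with probability tending to $1$, one has $|e|_*\le N\|e\|_2$ for all $e$. Moreover, $\int\|K(s)\|_2^p\,ds\le N^C$ for $p$ close to $\al$. We use the subadditivity of $x\mapsto x^{p/2}$, with a fixed $p>\al$ for the atoms with $v_i<N^{-T}$, and a fixed $p<\al$ for those with $v_i>N^T$. In each case, $\sum(v_i+v'_i)\|K(s_i)\|_2^2$ has a moment of order $p/2$ at most $N^{C-cT}$. So, for $T$ large, this contribution tends to $0$ in probability.

For $\ep_0$ small, we conclude that $\|\Xi\|_\HS\le1/2$ with probability tending to $1$. By \eqref{KL} and Pinsker's inequality, the two laws of the observations are at total variation distance at most $1/4+o(1)$. Hence, under one of them, any estimator has an error at least $\de/2$ with probability at least $3/8-o(1)$.
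\end{proof}

\end{document}
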